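# Parabolic factorizations of Kazhdan–Lusztig basis elements and the $D_4$ obstruction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Skandera asked which Kazhdan–Lusztig basis elements are, up to a scalar, products of basis elements indexed by longest elements of parabolic subgroups. Agrawal and Sotirov showed that such a product contracts to a tight, absolutely bidescent one, *provided that the division by the scalar comes from the Schur algebroid*. We determine exactly when this hypothesis can be dropped. It is never needed for the bidescent conclusion. It is unnecessary for tightness if and only if the Coxeter system has no parabolic subsystem of type $D_4$. In particular, a permutation has such a factorization if and only if its Schubert variety has a small Gelfand–MacPherson resolution.

## 1. Introduction

Let $(W,S)$ be a Coxeter system, $\mathcal H$ its Hecke algebra over $\mathbb Z[v^{\pm1}]$, and $\{C_w\}$ the Kazhdan–Lusztig basis (often written $C'_w$). A set $J\subseteq S$ is *finitary* if $W_J$ is finite. In that case let $w_J$ be its longest element and put
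$$\ell(J)=\ell(w_J),\qquad C_J=C_{w_J},\qquad \pi_J=\sum_{z\in W_J}v^{\ell(J)-2\ell(z)}.$$
Let $J^\perp$ be the set of generators outside $J$ that commute with all of $J$. Write $A\perp J$ if $A\subseteq J^\perp$. Connectedness and adjacency refer to the Coxeter graph.

For a sequence $\mathbf J=(J_1,\dots,J_r)$ of finitary sets, put $C_{\mathbf J}=C_{J_1}\cdots C_{J_r}$ and
$$R_0=\emptyset,\quad O_k=R_{k-1}\cap J_k,\quad R_k=J_k\cup(R_{k-1}\cap J_k^\perp),\quad B(\mathbf J)=\frac{C_{\mathbf J}}{\pi_{O_1}\cdots\pi_{O_r}}.$$
Call $\mathbf J$ **pure** if $C_{\mathbf J}$ is a scalar multiple of some $C_w$. The following notions come from [AS].

* $\mathbf J$ is **tight** if $B(\mathbf J)=C_w$ for some $w$.
* $\mathbf J$ is **minimal** if its terms are nonempty and connected, and there are no $i\ne k$ with $J_i\subseteq J_k$ and $J_i\perp J_j$ for all $j$ strictly between $i$ and $k$.
* A **factor** of a minimal sequence is a consecutive subsequence of a sequence obtained from it by repeatedly swapping neighbouring perpendicular terms. Factors are again minimal.
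* The **Schur closure** is the smallest subset of $\mathcal H$ that contains all $C_J$ and is closed under $(h,h')\mapsto hh'/\pi_A$ for $h\in\mathcal HC_A$ and $h'\in C_A\mathcal H$.

Every sequence *contracts* to a minimal one: split the terms into components, then repeatedly delete a term $J_i$ as above. Each deletion divides $C_{\mathbf J}$ by $\pi_{J_i}$.

### Previous results

Skandera [Sk, Question 4.5] asked which permutations $w$ arise from pure sequences. Known examples include the 321-hexagon-avoiding permutations [BW], the smooth permutations [Sk], and the families in [La] and [AS]. The strongest general result I know of is the main theorem of Agrawal and Sotirov.

**Theorem [AS, §8].** *If an iterated Schur composite of $C_{J_1},\dots,C_{J_r}$ equals $C_w$, then $\mathbf J$ has a contraction that is a tight, absolutely bidescent sequence for $w$. Thus $C_w$ lies in the Schur closure if and only if $w$ has a tight sequence.*

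This says nothing about other quotients. Agrawal and Sotirov ask whether there are quotients of products $C_{\mathbf J}$ with polynomial coefficients outside the Schur closure. They note that a negative answer would subsume Skandera's question under their framework. In 2026, Parisi, Skandera, Spahiu and Wang [PSSW] recorded Skandera's question as still open. Using a theorem of Gaetz and Gao [GG], they found a family of permutations with no pure sequence.

### New results

Write $\operatorname{Des}(w)$ for the set of right descents of $w$.

**Theorem A.** *In any Coxeter system, let $\mathbf J=(J_1,\dots,J_r)$ be minimal with $C_{\mathbf J}=fC_w$. Then every factor of $\mathbf J$ is pure, $\operatorname{Des}(w)=R_r$, and $r\le\ell(w)$.*

Applied to all factors and their reversals, the descent formula says that $\mathbf J$ is *absolutely bidescent* in the sense of [AS]. The bound on $r$ makes Skandera's question a finite search for each $w$.

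**Theorem B.** *In any Coxeter system, let $\mathbf J$ be minimal and pure. If no union $J_i\cup J_k$ contains a subset of type $D_4$, then $\mathbf J$ is tight.*

**Theorem C.** *For a Coxeter system $(W,S)$ the following are equivalent.*

1. *Every minimal pure sequence is tight.*
2. *Every $C_w$ proportional to some $C_{\mathbf J}$ lies in the Schur closure.*
3. *$S$ has no subset of type $D_4$.*

So the theorem of Agrawal and Sotirov holds for arbitrary quotients in types $A$, $B$, $F_4$, $H_3$, $H_4$, $I_2(m)$, $\tilde A$ and $\tilde C$, among others. Its extension to arbitrary quotients is false in types $D$ and $E$.

**Corollary D.** *Let $w$ be a permutation.*

1. *$C_w$ is proportional to some $C_{\mathbf J}$ if and only if $w$ has a tight sequence, if and only if $X_w$ has a small Gelfand–MacPherson resolution.*
2. *In any identity $C_{\mathbf J}=fC_w$, the scalar $f$ is a product of quantum factorials.*
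3. *If $w$ avoids $4231$ and contains $45312$, there is no such identity.*

I do not give a pattern-avoidance description of the permutations in part 1. The corollary shows that the combinatorial tightness criterion of [AS, §5] governs all factorizations in type $A$.

Finally, Proposition 8 answers the question of Agrawal and Sotirov: polynomial quotients outside the Schur closure do exist, already in $S_6$. So Theorem B cannot be proved by the route they suggest.

## 2. Preliminaries

Write $y=y^Jy_J$, where $y^J\in W^J$ is minimal in $yW_J$ and $y_J\in W_J$. Write $h\sim h'$ for proportional nonzero elements of $\mathcal H$, and put $q=v^{-2}$. We use the following standard facts; see [Lu] and [AB].

**(H1)** In the standard basis, $C_w=\sum_{y\le w}v^{\ell(w)-\ell(y)}P_{y,w}(q)H_y$ with $P_{y,w}(0)=1$. For $y<w$ the coefficient of $H_y$ lies in $v\mathbb N[v]$. The structure constants of $\{C_w\}$ lie in $\mathbb N[v^{\pm1}]$. Both positivity statements are proved in [EW].

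**(H2)** We have $C_J=\sum_{z\in W_J}v^{\ell(J)-\ell(z)}H_z$ and $H_yC_J=v^{-\ell(y_J)}H_{y^J}C_J$. The ideal $\mathcal HC_J$ is spanned by the $C_x$ with $J\subseteq\operatorname{Des}(x)$. Also $C_AC_J=\pi_{A\cap J}C_z$, where $z=w_Aw_{A\cap J}w_J$ is the longest element of $W_AW_J$.

**(H3)** $P_{uy,uz}=P_{y,z}$ for $u\in W^K$ and $y,z\in W_K$.

We use the root system $\Phi$ with $\langle\alpha_s,\alpha_t\rangle=-2\cos(\pi/m_{st})$. Write $\Phi_J$ for the roots supported on $J$, and $\operatorname{ht}$ for the sum of the coefficients of a root.

**(C1)** Let $d$ be minimal in $W_IdW_K$ and put $L=K\cap d^{-1}Id$. Each element of this double coset is uniquely $adz$ with $a\in W_I\cap W^{dLd^{-1}}$ and $z\in W_K$. Here lengths add and $ad\in W^K$.

**(C2)** Let $j\notin K$. The stabilizer of $\alpha_j$ in $W_K$ is $W_{K\cap j^\perp}$. If $z'\le z$ in $W_K$, then $z\alpha_j-z'\alpha_j$ is a nonnegative combination of simple roots of $K$.

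**(C3)** Every nonzero coefficient of a positive root is at least $1$ [Br].

Unwinding the definition of $R_k$ gives a decomposition into mutually perpendicular parts:
$$R_k=\bigsqcup_{i\le k}\Big(J_i\cap\bigcap_{i<j\le k}J_j^\perp\Big).\tag{1}$$
Hence $J_k\not\subseteq R_{k-1}$ in a minimal sequence.

Put $x_0=1$ and $x_k=x_{k-1}^{J_k}w_{J_k}$. Then $w(\mathbf J):=x_r$ is the Demazure product of the $w_{J_k}$. Define
$$\Lambda(\mathbf J)=\sum_k\big(\ell(J_k)-\ell(O_k)\big),\qquad \varepsilon(\mathbf J)=\Lambda(\mathbf J)-\ell(w(\mathbf J)).$$
The next lemma is essentially in [AS], whose defect polynomials are the $P_y$ below. Compare also [PSSW] for (b) in type $A$.

**Lemma 1.** Let $\mathbf J$ be any sequence of finitary sets.

(a) $B(\mathbf J)$ lies in $\mathcal HC_{R_r}$ and in the Schur closure. It equals $\sum_yv^{\Lambda-\ell(y)}P_y(q)H_y$, where $P_y=P^{(r)}_y$, $P^{(0)}_y=\delta_{y,1}$, and
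$$P^{(k)}_y=\sum_{z\in W_{J_k}\cap W^{O_k}}q^{\ell(z)}P^{(k-1)}_{y^{J_k}z}.\tag{2}$$
The function $y\mapsto P_y$ is constant on $(W_{J_1},W_{R_r})$-double cosets.

(b) $P_y\neq0$ exactly when $y\le w(\mathbf J)$. In that case $P_y(0)=1$, and the exponents occurring in $P_y$ form an interval.

(c) $\varepsilon=\sum_k\big(\ell((x_{k-1})_{J_k})-\ell(O_k)\big)$. Each summand is nonnegative, and it vanishes exactly when $(x_{k-1})_{J_k}=w_{O_k}$.

(d) If $\mathbf J$ is pure, then $B(\mathbf J)=fC_{w(\mathbf J)}$, where $f$ has lowest term $v^{-\varepsilon}$. It is tight exactly when $\varepsilon=0$.

*Proof.* Part (a) follows from (H2) by induction on $r$.

Part (b) follows from (2) by induction. Indeed, the set of $z$ contributing to (2) is closed under deleting the first letter of a reduced word, so their lengths form an interval starting at $0$.

By (a), (b) and (H2), we have $O_k\subseteq R_{k-1}\subseteq\operatorname{Des}(x_{k-1})$. This gives (c).

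In (d), $f=v^{\varepsilon}P_{w(\mathbf J)}(v^{-2})$ is bar-invariant and has highest term $v^\varepsilon$. ∎

## 3. Cancellation and the proof of Theorem A

Call $h\ne0$ *positive* if its coefficients in the basis $\{C_x\}$ lie in $\mathbb N[v^{\pm1}]$. Its *support* is the set of $x$ with nonzero coefficient, and $h$ is *pure* if the support is a single element. By (H1) and (H2), $C_xC_K$ is positive and its support has greatest element $x^Kw_K$.

**Lemma 2.** Let $h$ be positive with $hC_K\sim C_w$, and put $u=w^K$. Then every $x$ in the support of $h$ has the form $uz$ with $z\in W_K$, and $C_xC_K\sim C_w$. For such $x$ and any $A\subseteq K$, the element $C_xC_A$ is pure if and only if $C_zC_A$ is pure.

*Proof.* The first assertion follows from positivity. Applying it to $C_xC_A$ shows that this element is also supported in $uW_K$.

Consider the linear map sending $H_{uy}$ to $H_y$ for $y\in W_K$, and all other standard basis elements to $0$. It commutes with right multiplication by $C_A$. By (H3) it sends $C_{uy}$ to $C_y$. The last assertion follows. ∎

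**Lemma 3.** Let $j\notin K$, and let $x'\le x$ lie in one left coset of $W_K$, both having $j$ as a right descent. If $C_{x'}C_K$ is pure, then $x'W_{K\cap j^\perp}=xW_{K\cap j^\perp}$.

*Proof.* Write $x=uz$ and $x'=uz'$ with $u\in W^K$, and let $C_{x'}C_K=fC_{uw_K}$. Comparing coefficients of $H_{uw_K}$ shows that $f$ has lowest term $v^{-\ell(z')}$.

Put $y=x'j$, which is not in $uW_K$. The coefficient of $H_y$ in $C_{x'}$ is $v$. So $v^{1-\ell(y_K)}$ occurs in the coefficient of $H_{y^Kw_K}$ in $C_{x'}C_K$. That coefficient lies in $f\cdot v\mathbb N[v]$. Hence $\ell(y_K)\le\ell(z')$, that is,
$$\ell\big((x'j)^K\big)\ge\ell(u)-1.$$

Let $t=zjz^{-1}$ and $t'=z'jz'^{-1}$. The roots $z\alpha_j$ and $z'\alpha_j$ are positive and $u$ makes them negative, so $ut<u$ and $ut'<u$. Since $x'j=ut'z'$, the displayed bound forces $(x'j)^K=ut'$, of length $\ell(u)-1$. The lifting property gives $x'j\le xj$. Therefore
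$$ut'=(x'j)^K\le(xj)^K\le ut<u.$$
So $t=t'$ and $z\alpha_j=z'\alpha_j$. Now apply (C2). ∎

**Lemma 4.** Let $J$ be connected and finitary, with $J\not\subseteq K$. Let $h\in\mathcal HC_J$ be positive, and suppose its support has a greatest element. If $hC_K$ is pure, then so is $hC_{K\cap J^\perp}$.

*Proof.* First let $J=\{j\}$ and $K_1=K\cap j^\perp$. The support of $hC_{K_1}$ has a greatest element $x$. Every $x'$ in this support has all of $K_1\cup\{j\}$ among its right descents. By Lemmas 2 and 3, $x'W_{K_1}=xW_{K_1}$. Both elements are maximal in this coset, so $x'=x$.

In general, list $J$ as $j_1,j_2,\dots$, with $j_1\notin K$ and each later element adjacent to an earlier one. Apply the first case successively. At each step the next $j_i$ lies outside what remains of $K$. ∎

Call a term $J_i$ *terminal* if it is perpendicular to all later terms.

**Proposition 5.** Let $\mathbf J$ be minimal, and let $K$ be a finitary set containing no terminal term of $\mathbf J$. If $C_{\mathbf J}C_K$ is pure, then $\mathbf J$ is pure.

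*Proof.* We use induction on $r$, the case $r=0$ being trivial. Put $J=J_r$, $\mathbf J'=(J_1,\dots,J_{r-1})$ and $A=K\cap J^\perp$. By Lemma 4, $C_{\mathbf J}C_A=C_{\mathbf J'}C_{J\cup A}$ is pure.

A terminal term of $\mathbf J'$ contained in $J\cup A$ would lie in $J$ or in $A$. The first contradicts minimality. The second makes it a terminal term of $\mathbf J$ inside $K$. So by induction $C_{\mathbf J'}\sim C_x$ for some $x$.

Write $x_{J\cup A}=z_1z_2$ with $z_1\in W_J$ and $z_2\in W_A$. Since $A\perp J$, we have $C_{z_1z_2}C_J\sim C_{w_Jz_2}$. Lemma 2 now shows that $C_xC_J$ is pure. ∎

**Proof of Theorem A.** By Proposition 5 with $K=J_r$, deleting the last term of a minimal pure sequence leaves it pure. By symmetry, so does deleting the first term. Hence all factors are pure.

For the descents, we first prove the following claim.

> If $C_xC_K\sim C_w$ and $j\in\operatorname{Des}(w)\setminus K$, then $j\in\operatorname{Des}(x)$ and $C_xC_{K\cap j^\perp}\sim C_w$.

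By (C2), $w\alpha_j-x\alpha_j=x^K(w_K\alpha_j-x_K\alpha_j)$ has nonnegative coefficients. Hence $x\alpha_j<0$. By Lemma 4, $C_xC_{K\cap j^\perp}$ is pure. Lemma 3, applied to $x\le w$, shows that its greatest element is $w$. This proves the claim.

Now take $x=x_{r-1}$ and $K=J_r$. By induction $\operatorname{Des}(x)=R_{r-1}$, which does not contain $K$. So $x<w$, and $r\le\ell(w)$ follows by induction.

Let $j\in\operatorname{Des}(w)\setminus K$. The claim gives $j\in R_{r-1}$. If $j$ were adjacent to $K$, we could apply the claim successively along the connected set $K\cup\{j\}\subseteq\operatorname{Des}(w)$, as in Lemma 4. This would give $C_x\sim C_w$, which is false. Thus $\operatorname{Des}(w)\subseteq R_r$. Lemma 1(a) gives the reverse inclusion. ∎

## 4. A numerical constraint

A *gap* of $\mathbf J$ is a triple $(i,k,s)$ with $i<k$ and $s\in J_i\cap J_k$, such that $s\notin J_j$ for $i<j<k$. Let $\mu_j$ be the sum of the roots in $\Phi^+_{J_j}\setminus\Phi_{O_j}$, and put
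$$\kappa(i,k,s)=-\sum_{i<j\le k}\langle\mu_j,\alpha_s\rangle.$$
This number imitates the degree of the canonical class on a contracted curve. The motivation is Totaro's observation, based on Wiśniewski's inequality, that small resolutions are relative minimal models [To]. Perrin applied it to Schubert varieties [Pe]. The arguments of this section use no geometry.

We record two properties of $\kappa$.

**(G1)** If $s\in O_k$, then $\kappa(i,k,s)=0$. Indeed, $s\perp J_j$ for $i<j<k$, and $s$ fixes $\mu_k$.

**(G2)** $\kappa(i,k,s)$ is unchanged when $\mathbf J$ is replaced by $(J_i,\dots,J_k)$. Indeed, by (1), each $O_j$ with $j>i$ loses only components contained in $J_i^\perp$.

For the rest of this section, **$\mathbf J$ is pure and $(1,r,s)$ is a gap with $s\notin O_r$.** Put $I=J_1$, $K=J_r$, $M=S\setminus\{s\}$, $\kappa=\kappa(1,r,s)$ and $\varepsilon=\varepsilon(\mathbf J)$. For $\beta\in\Phi_M^+$ define
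$$a(\beta)=-\langle\beta,\alpha_s\rangle,\qquad
\chi(\beta)=\#\{1<j<r:\beta\in\Phi_{J_j}\setminus\Phi_{O_j}\}-[\beta\in\Phi_{O_r}],$$
where brackets denote an indicator. By (C3), either $a(\beta)=0$ or $a(\beta)\ge1$. All sums over $\beta$ below are over $\Phi_M^+$. By definition,
$$\kappa+2=\sum_\beta\chi(\beta)a(\beta).\tag{3}$$

Let
$$Q=I\cap K\cap\bigcap_{1<j<r}(J_j\cup J_j^\perp).$$
Then $Q\subseteq R_j$ for all $j\geq1$. So for $1<j\le r$, each element of $Q$ lies in $O_j$ or in $J_j^\perp$. It follows that $\chi=-1$ on $\Phi_Q^+$, and that $\chi$ is $W_Q$-invariant on $\Phi_M^+\setminus\Phi_Q$.

Conversely, suppose $\chi(\beta)=-1$. Descending induction on $j$ shows that the connected support of $\beta$ lies in $R_j$ for all $j\geq1$. Hence it lies in $Q$. Thus **$\chi\ge0$ outside $\Phi_Q$.**

Call $\eta\in\Phi^+_{I\cap K}$ *special* if $\langle\eta,\alpha_t\rangle\le0$ for all $t\in M$. For example, $\alpha_s$ is special. For special $\eta$, with reflection $s_\eta$, put
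$$\nu(\eta)=\ell(s_\eta)-\sum_{\beta\not\perp\eta}\chi(\beta).$$

**Lemma 6.** Every special $\eta$ satisfies $\nu(\eta)\le\varepsilon$. Equality holds for at most one $\eta$, and for none if $\varepsilon=0$.

*Proof.* We estimate a norm, following the idea of Lusztig's test for tight monomials. Put $I_0=I\setminus\{s\}$ and $K_0=K\setminus\{s\}$. Replace the end terms $(I,K)$ of $\mathbf J$ by $(I_0,K_0)$, $(I,K_0)$ and $(I_0,K)$ to obtain sequences $\mathbf J^0$, $\mathbf J'$ and $\mathbf J''$. All three have the same sets $O_j$ as $\mathbf J$. Denote their polynomials by $P^0,P',P''$, and put $\Lambda_0=\Lambda(\mathbf J^0)$.

Let $(\ ,\ )$ be the bilinear form for which the $H_y$ are orthonormal. Left and right multiplication by any $C_J$ are self-adjoint, so
$$(B(\mathbf J),B(\mathbf J))=\frac{\pi_I\pi_K}{\pi_{I_0}\pi_{K_0}}\,(B(\mathbf J'),B(\mathbf J'')).$$
By Lemma 1(d) and (H1), the left side has lowest term $v^{-2\varepsilon}$. Expanding the right side by Lemma 1(a), we find that
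$$\sum_yq^{\ell(y)}P'_yP''_y\quad\text{is monic of degree }\Lambda_0+\varepsilon.\tag{4}$$
Every summand has nonnegative coefficients.

Write $\mathbf J^0=(A_1,\dots,A_r)$. For $E\subseteq M$, let $g_j=w(A_1\cap E,\dots,A_j\cap E)\in W_E$ and $g=g_r$. We claim that
$$\ell(g)+\deg P^0_g\ \ge\ \sum_j\big(\ell(A_j\cap E)-\ell(O_j\cap E)\big).\tag{5}$$
Put $l=\ell((g_{j-1})_{A_j})$. At step $j$ the length increases by $\ell(A_j\cap E)-l$. In (2), take $z$ to be the minimal element of $(g_{j-1})_{A_j}W_{O_j}$. This shows that the degree increases by at least $l-\ell(O_j\cap E)$, which proves (5). Moreover $P'_g\ge P^0_g$ coefficientwise by (2), and $P''_g\neq0$ by Lemma 1(b).

Taking $E=M$ gives a summand of (4) indexed by an element of $W_M$ and of degree at least $\Lambda_0$.

Now let $\eta$ be special and take $E=\{t\in M:\alpha_t\perp\eta\}$. A root $\beta\in\Phi_M^+$ is orthogonal to $\eta$ exactly when $\beta\in\Phi_E$. Since $\langle\eta,\eta\rangle>0$, the root $\eta$ involves $\alpha_s$. So for $t\in M$, the root $s_\eta\alpha_t$ is positive, and it involves $\alpha_s$ unless $t\in E$. Thus $s_\eta$ is minimal in $W_Ms_\eta W_M$, and $M\cap s_\eta Ms_\eta=E$. By (C1), the four factors of
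$$y=(w_{I_0}w_{I_0\cap E})\cdot s_\eta\cdot g\cdot(w_{K_0\cap E}w_{K_0})$$
have additive lengths.

The reflection $s_\eta\in W_{I\cap K}$ commutes with $g$. So Lemma 1(a) gives $P'_y=P'_g$ and $P''_y=P''_g$. By (5), the summand of (4) indexed by $y$ has degree at least
$$\ell(s_\eta)+\ell(I_0)+\ell(K_0)-\ell(O_r\cap E)+\sum_{1<j<r}\big(\ell(J_j\cap E)-\ell(O_j\cap E)\big)=\Lambda_0+\nu(\eta).$$
Distinct special roots give elements $y$ in distinct $(W_M,W_M)$-double cosets, none equal to $W_M$. All the assertions now follow from (4). ∎

Let $G$ be the component of $s$ in $Q\cup\{s\}$. It is finitary, since $G\subseteq I$.

**Proposition 7.** (a) If $\varepsilon=0$, then $\kappa\ge0$.

(b) If $G$ is not simply laced, then $-\kappa<\varepsilon+1$.

*Proof.* Suppose first that $G$ is simply laced. Then $a(\beta)\in\{0,1\}$ on $\Phi_Q^+$. By (3),
$$\kappa+2\ge\sum_{\beta\not\perp\alpha_s}\chi(\beta)=1-\nu(\alpha_s).$$
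If $\varepsilon=0$, Lemma 6 gives $\nu(\alpha_s)\le-1$, so $\kappa\ge0$.

Otherwise $G$ is a path with exactly one edge labelled $m\ge4$. Let $s=s_0,s_1,\dots,s_k$ be the subpath whose last edge is this one, and write $\alpha_i=\alpha_{s_i}$. Put
$$\lambda=2\cos(\pi/m),\qquad\theta=\lambda-1\in(0,1),\qquad \eta=s_0\cdots s_{k-1}\alpha_k=\lambda(\alpha_0+\dots+\alpha_{k-1})+\alpha_k.$$
We have $\langle\eta,\alpha_i\rangle=0$ for $0<i<k$, and $\langle\eta,\alpha_k\rangle=2-\lambda^2\le0$. So $\eta$ is special. The word $s_0\cdots s_k\cdots s_0$ admits no braid move, so $\ell(s_\eta)=2k+1$. Define
$$\psi(\beta)=a(\beta)-(1-\theta)[\beta\not\perp\alpha_s]-\theta[\beta\not\perp\eta].$$
We show that $\sum_\beta\chi(\beta)\psi(\beta)\ge-2k\theta$.

*Roots outside $\Phi_Q$.* If $\psi(\beta)<0$, then $\beta\perp\alpha_s$, $\beta\not\perp\eta$, and $\psi(\beta)=-\theta$. The support of such a $\beta$ contains a vertex outside $\{s_0,\dots,s_k\}$ and adjacent to that set. So $\langle\beta,\eta\rangle\le-1$ by (C3).

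The root $\gamma=s\eta=\eta-\lambda\alpha_s$ lies in $\Phi_Q$, and
$$a(s_\gamma\beta)=-\lambda\langle\beta,\eta\rangle\ge\lambda.$$
Hence $\psi(s_\gamma\beta)\ge\theta$. Since $\chi(s_\gamma\beta)=\chi(\beta)\ge0$, the total contribution of the roots outside $\Phi_Q$ is nonnegative.

*Roots in $\Phi_Q$.* Let $T$ be the component of $s_1$ in $Q$. On $\Phi_Q^+\setminus\Phi_T$ we have $a(\beta)\in\{0,1\}$ and $\langle\beta,\eta\rangle=-\lambda a(\beta)$, so $\psi=0$. On $\Phi_T^+$ we have $a(\beta)\in\{0,1,\lambda\}$.

Let $p_1,p_2,p_3$ count the roots of $\Phi_T^+$ with $a(\beta)\ne0$, with $a(\beta)=\lambda$, and with $\beta\not\perp\eta$, respectively. Then the sum of $\psi$ over $\Phi_T^+$ is $\theta(p_1+p_2-p_3)$. The classification of finite Coxeter groups leaves the following cases.

| $T$ | $k$ | $p_1$ | $p_2$ | $p_3$ |
|---|---|---|---|---|
| $A_l$ | $1$ | $l$ | $l$ | $2l-2$ or $2l-1$ |
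| $B_k$ (in $B_{k+1}$) | $\ge2$ | $2k-1$ | $1$ | $0$ |
| $B_3$ (in $F_4$) | $2$ | $6$ | $3$ | $5$ |
| $I_2(5)$ (in $H_3$) | $2$ | $4$ | $2$ | $4$ |
| $H_3$ (in $H_4$) | $3$ | $10$ | $5$ | $12$ |

In every row $p_1+p_2-p_3\le2k$. Since $\chi=-1$ on $\Phi_Q^+$, the claimed inequality follows.

By (3), that inequality can be rewritten as
$$-\kappa\le1+(1-\theta)\nu(\alpha_s)+\theta\,\nu(\eta).$$
The numbers $\nu$ are integers, so Lemma 6 gives both (a) and (b). ∎

## 5. Proof of Theorem B

Take a counterexample $\mathbf J$ with $\sum|J_i|$ least. Then $r\ge2$ and $\varepsilon=\varepsilon(\mathbf J)>0$. By Theorem A, all proper factors of $\mathbf J$ are pure, hence tight. Each $J_i$ is a path, because it is connected, finitary and contains no $D_4$. Every smaller sequence used below inherits the hypothesis on $D_4$.

Put $I=J_1$, $K=J_r$, $O=O_r$ and $x=x_{r-1}$. Then $C_xC_K$ is pure.

### Step 1. The set $K\setminus O$ has one element

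Let $x^\circ=w(J_2,\dots,J_{r-1})$. Let $d$ be minimal in $W_Ix^\circ W_K$, and put $L=K\cap d^{-1}Id$.

The sequence $(J_2,\dots,J_r)$ is tight, so $x^\circ_K\in W_O$ by Lemma 1(c). By (C1), $x\in W_Ix^\circ\subseteq W_IdW_O$. The left descents of $x$ include $I$ and its right descents include $O$. So $x$ is the longest element of this double coset. By (C1) and (H2),
$$z:=x_K=w_Lw_{L\cap O}w_O,\qquad C_z\sim C_LC_O,\qquad x\in W_I\,d\,w_O.\tag{6}$$
Consequently $\varepsilon=\ell(L)-\ell(L\cap O)$, and
$$w_O\zeta>0>xw_O\zeta\qquad\text{for all }\zeta\in\Phi_L^+\setminus\Phi_O.\tag{7}$$

Since $\varepsilon>0$, we can choose $s\in L\setminus O$. Let $K'$ be the component of $s$ in $O\cup\{s\}$. The element $C_zC_{K'}\sim C_LC_{O\cup\{s\}}$ is pure. By Lemma 2, the sequence $(J_1,\dots,J_{r-1},K')$ is pure.

This sequence is minimal, since $K'\subseteq K$ and $s\notin R_{r-1}$. By (7), $x$ makes the root $w_O\alpha_s\in\Phi_{K'}^+\setminus\Phi_O$ negative. So the sequence is not tight, by Lemma 1(c). Our choice of $\mathbf J$ forces $K'=K$, that is,
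$$K=O\sqcup\{s\}.$$

### Step 2. The triple $(1,r,s)$ is a gap with negative $\kappa$

Let $\zeta\in\Phi_L^+$ have $\alpha_s$-coefficient $1$; for example, $\zeta=\alpha_s$. Put $y_j=w_{O_j}w_{J_j}$. By Lemma 1(c), $x=y_1\cdots y_{r-1}$. Define
$$\gamma_0=xw_O\zeta,\qquad\gamma_j=y_j^{-1}\gamma_{j-1}.$$
Then $\gamma_0<0$, $\gamma_{r-1}=w_O\zeta>0$ and $\gamma_r=w_K\zeta$. Choose $p<r$ with $\gamma_{p-1}<0<\gamma_p$. Then $\gamma_p\in\Phi_{J_p}$.

The vector $\mu_j$ is the sum of the positive roots made negative by $y_j^{-1}$. Hence
$$\operatorname{ht}\gamma_{j-1}-\operatorname{ht}\gamma_j=\langle\mu_j,\gamma_{j-1}\rangle.$$
Sum this over $p<j\le r$ and expand each $\gamma_{j-1}$ in simple roots. The coefficient $[\gamma_j:\alpha_t]$ can change only at indices $j$ with $t\in J_j$. Since $\gamma_p\in\Phi_{J_p}$, it vanishes before the first occurrence of $t$ in $J_p,\dots,J_r$. Since $\gamma_r\in\Phi_{J_r}$, the indices after the last occurrence contribute nothing either. Therefore
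$$\operatorname{ht}\gamma_p+\operatorname{ht}\zeta=-\sum_{\text{gaps }(i,k,t),\ i\ge p}[\gamma_i:\alpha_t]\,\kappa(i,k,t).$$

Take $p$ as large as possible, so that $\gamma_p,\dots,\gamma_{r-1}$ are all positive. By (G1), (G2) and Proposition 7(a), every gap other than $(1,r,s)$ has $\kappa\ge0$. The left side is positive, so $(1,r,s)$ must be a gap occurring in the sum. Its coefficient is $[\gamma_{r-1}:\alpha_s]=1$. Writing $\kappa=\kappa(1,r,s)$, we obtain
$$-\kappa\ge1+\operatorname{ht}\zeta\ge2.\tag{8}$$
As $s\in I$ and $s\notin O$, we also have $r\ge3$.

Let $D$ be the component of $s$ in $L$. We claim that
$$d\in W_{D^\perp}.\tag{9}$$
Suppose $t\in L$ does not occur in a reduced word for $d$. Then the simple root $d\alpha_t$ involves $\alpha_t$, so it equals $\alpha_t$. By (C2), $d\in W_{t^\perp}$. This applies to $t=s$, because $d\le x^\circ$. It then propagates along $D$, which proves (9).

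It follows that $D\subseteq I$. Also $\varepsilon=\ell(D)-\ell(D\setminus\{s\})$ and $C_z\sim C_DC_O$.

### Step 3. The shape of $J=J_{r-1}$

If $J\perp K$, deleting $J$ gives a proper factor with the same negative $\kappa$. This contradicts Proposition 7(a). So $J$ is not perpendicular to $K$.

Since $O\subseteq R_{r-1}$, we can write $O=N\sqcup N'$ with $N=J\cap K$ and $N'\perp J$. Minimality gives $N\neq J$. Each component of $O$ contains exactly one neighbour of $s$. It follows that $J$ contains a neighbour of $s$, whether or not $N$ is empty.

Let $\phi$ be the linear form that sums the coefficients of the simple roots outside $I$. It is $W_I$-invariant, so $\phi\circ x=\phi\circ dw_O$ by (6). Since $J\subseteq\operatorname{Des}(x)$, we have $\phi(x\alpha_j)\le0$ for all $j\in J$.

These values are not all zero. Otherwise $x_{r-2}\Phi_J=x\Phi_J\subseteq\Phi_I$. As $x_{r-2}$ is longest in $W_Ix_{r-2}$, this gives $J\subseteq\operatorname{Des}(x_{r-2})=R_{r-2}$, contradicting minimality.

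Let $b\in J$ be any vertex with $\phi(x\alpha_b)<0$. Put $\xi=w_J\alpha_s-w_N\alpha_s$. By (C2), it is a nonnegative combination of the simple roots of $J$. We have
$$dw_O\xi=dw_Nw_J\alpha_s-\alpha_s.$$
The first term on the right is a positive root, because $s$ does not occur in $dw_Nw_J$. So $\phi(x\xi)\ge0$, which forces $[\xi:\alpha_b]=0$.

Let $\omega_c$, for $c\in J$, be the fundamental weights in the span of $\Phi_J$. Then
$$\xi=\sum_{c\in J}-\langle\alpha_s,\alpha_c\rangle\,(w_N\omega_c-w_J\omega_c).$$
Each $w_N\omega_c-w_J\omega_c$ has nonnegative coefficients. So every neighbour $c\in J$ of $s$ satisfies
$$\langle w_N\omega_c,\omega_b\rangle=\langle w_J\omega_c,\omega_b\rangle<0.\tag{10}$$
If $b$ and $c$ did not lie in one component of $N$, the left side would equal $\langle\omega_c,\omega_b\rangle>0$. We conclude:

* $N$ is nonempty and connected. The vertex $s$ has a unique neighbour $c$ in $J$, and $c\in N$.
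* $b\in N$. Thus $dw_O\alpha_j\in\Phi_I$ for every $j\in J\setminus N$.
* $N\not\subseteq D$. Otherwise (9) would give $dw_O\alpha_b\in\Phi_D\subseteq\Phi_I$.

The minimum of $\langle\,\cdot\,,\omega_b\rangle$ on the orbit $W_J\omega_c$ is attained exactly on $W_{J\setminus b}\,w_J\omega_c$. Indeed, a minimizer that is antidominant for $J\setminus b$ must be antidominant for $J$. So (10) gives
$$w_J\in W_{J\setminus b}\,w_N\,W_{J\setminus c}.\tag{11}$$

*We deduce that $J$ has type $A$.* If $|J|=2$, then (11) gives $\ell(w_J)\le3$, as required.

In the remaining types $B_n$, $F_4$, $H_3$ and $H_4$, the element $w_J=-1$ is central. By (11), it lies in a product $W_{J\setminus t_1}W_{J\setminus t_2}W_{J\setminus t_3}$. By conjugating and inverting, we may reorder the three subgroups so that $t_1\le t_2\le t_3$ along the path. The two commuting halves of the middle subgroup are then absorbed by the outer subgroups. So $-1\in W_{J\setminus t_1}W_{J\setminus t_3}$. This contradicts $\langle\omega_{t_1},\omega_{t_3}\rangle>0$.

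*Next, $N$ contains an end of $J$.* Identify $W_J$ with $S_n$, and $b,c$ with numbers in $\{1,\dots,n-1\}$. If $N$ contained neither end, $w_N$ would fix $1$ and $n$. By (11), the reversal $w_J$ would send some $i\le c$ to a number $\le b$, and some $i>c$ to a number $>b$. The first requires $b+c>n$ and the second requires $b+c<n$, a contradiction.

We may therefore list the path $J$ as $n_1,n_2,\dots$ so that $N=\{n_1,\dots,n_k\}$, where $1\le k<|J|$. Since $K$ is a path, $c$ is an end of $N$. Two cases remain.

### Step 4. The case $c=n_1$

Here $K_1:=K\cap n_{k+1}^\perp=K\setminus\{n_k\}$ is connected. By Lemma 4, applied to the descent $n_{k+1}$ of $x$, the element $C_xC_{K_1}$ is pure. By Lemma 2, so is
$$C_zC_{K_1}\sim C_DC_NC_{K_1}.$$

The sequence $(D,N,K_1)$ is minimal. Indeed, $N$ is contained in neither outer term, and both outer terms contain the vertex $s\notin N$, which is adjacent to $N$. Also $|D|+|N|+|K_1|<|I|+|J|+|K|$. So this sequence is tight, and by Proposition 7(a) its gap $(1,3,s)$ has $\kappa\ge0$.

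On the other hand, its set $O_3$ contains $N\setminus\{n_k\}$. So in formula (3) for this sequence, the only root that can contribute positively is the highest root of $N$. It contributes at most $2\cos(\pi/m_{sc})<2$. Hence this gap has $\kappa<0$, a contradiction.

### Step 5. The case $c=n_k$ with $k\ge2$

The vertex $c$ has three mutually perpendicular neighbours $s,n_{k-1},n_{k+1}$ in $J\cup K$. The hypothesis on $D_4$ gives $m_{sc}\ge4$. Since $K$ is finitary, either $K\setminus N=\{s\}$, or $K$ has type $F_4$ and $K\setminus N$ has type $A_2$.

We claim that $c\notin D$. Otherwise, by (9), none of $n_{k-1},n_k,n_{k+1}$ occurs in $d$. Then all three occur in the root
$$dw_O\alpha_{n_{k+1}}=d(\alpha_{n_1}+\dots+\alpha_{n_{k+1}}).$$
This root lies in $\Phi_I$ by Step 3. As $s\in I$ too, the path $I$ would have a branch point. This proves the claim.

So $D\subseteq K\setminus N$ has type $A_1$ or $A_2$, and $\varepsilon=|D|$. Taking $\zeta$ to be the highest root of $D$ in (8) gives
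$$-\kappa\ge\varepsilon+1.$$
By Proposition 7(b), $G$ is simply laced. Hence $c\notin Q$ and $G\subseteq K\setminus N$. The negative terms of (3) therefore total at least $-1$.

The highest root $\beta$ of $J$ lies in neither $\Phi_{O_{r-1}}$ nor $\Phi_O$, so $\chi(\beta)\ge1$. Also $a(\beta)=2\cos(\pi/m_{sc})>1$. Thus (3) gives $\kappa+2>0$, contradicting (8). This proves Theorem B. ∎

## 6. Sharpness and consequences

**Proof of Theorem C.** The implication (3)⇒(1) is Theorem B. For (1)⇒(2), contract to a minimal sequence and apply Lemma 1(a).

For (2)⇒(3), suppose $\{s_0,s_1,s_2,s_3\}\subseteq S$ has type $D_4$, with centre $s_0$. Take
$$I=\{s_0,s_1,s_2\},\qquad J=\{s_0,s_1,s_3\},\qquad\mathbf J=(I,J,I).$$
Then $O_2=O_3=\{s_0,s_1\}$ and $\Lambda=12$. The polynomials $P_y$ vanish outside $W_I\sqcup W_Is_3W_I$, and they are constant on each of these two double cosets. By (C1), the longest element $w$ of $W_Is_3W_I$ has length $11$.

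By (H2), $P^{(2)}$ is the indicator function of $W_IW_J$. In the last step of (2), $z$ runs over $1,\ s_2,\ s_0s_2,\ s_1s_0s_2$. All four lie in $W_IW_J$, but $s_3z\in W_IW_J$ only for the first two. Hence
$$P_y=1+q+q^2+q^3\quad(y\in W_I),\qquad P_y=1+q\quad(y\in W_Is_3W_I).$$
It follows that
$$\frac{B(\mathbf J)}{v+v^{-1}}=\sum_{y\in W_Is_3W_I}v^{11-\ell(y)}H_y+\sum_{y\in W_I}v^{11-\ell(y)}(1+v^{-4})H_y.$$
This element is bar-invariant. Since $\ell(y)\le6$ on $W_I$, every coefficient except that of $H_w$ lies in $v\mathbb Z[v]$. So it equals $C_w$. Thus
$$C_IC_JC_I=(v+v^{-1})\,\pi_{\{s_0,s_1\}}^2\,C_w,\qquad P_{1,w}=1+q^2.$$
The exponents of $1+q^2$ do not form an interval. By Lemma 1(b), $w$ has no tight sequence at all. By the theorem of Agrawal and Sotirov, $C_w$ is not in the Schur closure. ∎

**Proof of Corollary D.** The first equivalence in part 1 follows from Theorem B. The equivalence between having a tight sequence and having a small Gelfand–MacPherson resolution is in [AS, §§1, 7].

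For part 2, Theorem B shows that $f$ is the product of the $\pi_{J_i}$ for the deleted terms and the $\pi_{O_k}$ of the resulting minimal sequence. In type $A$, each $\pi_J$ is a product of quantum factorials.

For part 3, Agrawal and Sotirov prove that a $4231$-avoiding permutation with a tight sequence avoids $45312$ [AS, §10]. Now apply part 1. ∎

**Proposition 8.** In $S_6$ there is a product $C_{\mathbf J}$ whose quotient by its leading coefficient has polynomial coefficients but lies outside the Schur closure.

*Proof.* Put $[n]=(v^n-v^{-n})/(v-v^{-1})$. Let $I=\{s_1,\dots,s_4\}$ and $J=\{s_5\}$, and let $w_0$ be the longest element. For $(I,J,I)$ we have $\Lambda=15$. Formula (2) gives $P_y=1+q+\dots+q^4$ on $W_I$, and $P_y=1$ elsewhere. So $B(I,J,I)=C_{w_0}+[4]C_I$, and
$$\frac{B(I,J,I,J)}{[2]}=C_{w_0}+(v^2+v^{-2})\,C_{w_Is_5}.$$
The coefficient of $v^{15-\ell(y)}H_y$ in this quotient is $1$ or $1+q+q^3$.

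In a Weyl group, a Schur composite $C_xC_y/\pi_A$ is the class of the direct image of an intersection complex under a projective convolution map. By the relative hard Lefschetz theorem [BBD], its coefficients in the basis $\{C_w\}$ are sums of quantum integers $[n]$ with $n\geq1$. Such sums are closed under addition and multiplication. So every element of the Schur closure has coefficients of this form. But $v^2+v^{-2}$ is not such a sum. ∎
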